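# A short proof of the $l$-adic finiteness theorem of Di, Hu and Zhang

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di, Hu and Zhang determined when a space with finite pro-$l$ fundamental group $\pi$ is $l$-adically a finite complex with fundamental group $\pi$. They deduced a necessary condition for lifting varieties to characteristic zero. We prove their theorem without Wall's obstruction theory, by an induction on a single integer, the total mod $l$ Betti number. The proof also shows that their condition of mod-$l$ finite domination just says that this integer is finite. The condition therefore holds for every proper variety for which it is defined, liftable or not.

## 1. Statements

Fix a prime $l$ and write $\mathbb F=\mathbb F_l$. Chains, homology and cohomology have coefficients in $\mathbb F$ unless others are shown. Spaces are pointed connected CW complexes, and a tilde denotes the universal cover. A pro-space is a cofiltered system in the pointed homotopy category, and its cohomology is the direct limit. Put
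$$b(Y)=\sum_q\dim H^q(Y).$$
For a pair or a chain complex, $b$ likewise denotes the total dimension of the homology.

A space or pro-space $Y$ has an Artin–Mazur completion $Y\to\widehat Y=\{Y_i\}$ [AM, §§3–4]. The homotopy groups of the $Y_i$ are finite $l$-groups, $H^*(\widehat Y)=H^*(Y)$, and $\pi_1\widehat Y$ is the pro-$l$ completion $\pi_1(Y)^\wedge_l$. Let $Y_l\to\widehat Y$ be Sullivan's homotopy limit [Su], so that $\pi_nY_l=\varprojlim\pi_nY_i$. If $Y$ is a space, then $Y\to\widehat Y$ factors through $Y_l$.

Suppose that $\pi=\pi_1(Y)^\wedge_l$ is finite. The following definitions are those of [DHZ].

* $Y$ and $Y'$ are *$l$-adically equivalent* if $Y_l\simeq Y'_l$.
* $Y$ is *mod-$l$ finitely dominated* if $C_*(\widetilde{Y_l})$ is *perfect*, that is, chain homotopy equivalent to a bounded complex of finitely generated projective $\mathbb F[\pi]$-modules.
* An *$l$-local lifting* of $Y_l$ is a space $Z$ with fundamental group $\pi$, whose higher homotopy groups are finitely generated $\mathbb Z_{(l)}$-modules, and whose fibrewise $l$-completion $Z^c$ is homotopy equivalent to $Y_l$.

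For a scheme $X$, these terms and the symbol $X_l$ refer to its étale homotopy type.

**Theorem 1.** *Let $Y$ be a space or pro-space with $\pi=\pi_1(Y)^\wedge_l$ finite.*

*(a) $Y$ is mod-$l$ finitely dominated if and only if $b(Y)<\infty$.*

*(b) If $Y$ is $l$-adically equivalent to a finite complex, then it is mod-$l$ finitely dominated.*

*(c) $Y$ is $l$-adically equivalent to a finite complex with fundamental group $\pi$ if and only if $Y$ is mod-$l$ finitely dominated and $Y_l$ has an $l$-local lifting.*

**Theorem 2.** *Let $X$ be a connected, pointed, locally Noetherian scheme with $\pi=\pi_1^{\mathrm{et}}(X)^\wedge_l$ finite.*

*(a) If every $H^q_{\mathrm{et}}(X;\mathbb F)$ is finite, then $\pi_nX_l$ is a finitely generated $\mathbb Z_l$-module for all $n\ge2$.*

*(b) $X$ is $l$-adically equivalent to a complex variety with fundamental group $\pi$ if and only if $X$ is mod-$l$ finitely dominated and $X_l$ has an $l$-local lifting.*

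*(c) Suppose that $X$ is a variety over a separably closed field $k$, and that $X$ is proper or $l\ne\operatorname{char}k$. Then $X$ is mod-$l$ finitely dominated. In particular, this holds if $X$ is smooth, proper and liftable to characteristic zero.*

As in [DHZ], varieties may be reducible.

### Previous work

Theorem 1(b),(c) is the main theorem of Di, Hu and Zhang [DHZ, Theorems 1.2, 3.11, 5.2]. Theorem 2 contains their applications [DHZ, Theorems 1.3, 1.4].

Theirs is the only earlier proof I know for general $\pi$. Following Wall [Wa], it builds a complex skeleton by skeleton, localizes each stage fibrewise, and tracks the relative homology of universal covers as $\mathbb Z_{(l)}[\pi]$-modules. A separate argument makes the construction stop: the last mod $l$ relative homology module is shown to be projective, and then free. To compare a pro-space with its homotopy limit, the proof relies on the simply connected results of [HZ1] and [Lu].

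More recently, Hu and Wang [HW] treated the simply connected case in terms of rational descent of $\mathbb Q_l$-minimal models. Hu and Zhang [HZ2] found a simply connected smooth projective variety that is not $l$-adically a finite complex.

### What is new

The simplification is to measure progress by the untwisted homology $H_*(Z,K;\mathbb F)$ of an approximation $K\to Z$. On universal covers, attaching a cell can create new relative homology. Downstairs, attaching a cell along a nonzero class lowers $b(Z,K)$ by exactly one. The construction therefore stops by itself. It needs no top-dimensional step, no projectivity or freeness theorem, and no $K$-theory. The $T$-local Wall theory of [DHZ, §2] is neither used nor reproved here.

No result of [DHZ], [HZ1] or [Lu] is assumed. The comparison with the homotopy limit is proved directly in §4.

The statements also improve on [DHZ] in four ways.

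* Theorem 1(a) identifies their finiteness condition.
* Theorem 2(a) needs only constant coefficients.
* Theorem 2(c) answers, negatively, their question whether mod-$l$ finite domination ever obstructs lifting.
* A supplement (§6) shows that the words "with fundamental group $\pi$" can be deleted from Theorem 1(c).

The ingredients are classical. Proposition 4 is a form of the minimal resolution criterion over a local ring (compare [Ei]). For trivial $\pi$, Proposition 5 is the $l$-local form of the minimal cell structure [Ha, §4.C]. Perfectness of étale cohomology complexes for free actions is well known in its sheaf-theoretic form [DL, §3], [Ri], and Theorem 2(c) is its homotopical counterpart.

## 2. Standard facts

From now on $\pi$ is a finite $l$-group, $\Lambda=\mathbb F[\pi]$, and $I\subset\Lambda$ is the augmentation ideal. Besides elementary algebraic topology, Theorem 1 uses the following facts.

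**(F1)** The ideal $I$ is nilpotent. In particular, every finite $\Lambda$-module is an iterated extension of copies of $\mathbb F$.

**(F2)** *Serre and Hurewicz at $l$* ([Se], [MP, Chapters 5–6]). For a simply connected space $B$, the $\mathbb Z_{(l)}$-modules $\pi_qB\otimes\mathbb Z_{(l)}$ are all finitely generated if and only if the $H_q(B;\mathbb Z_{(l)})$ are. If $A\subset B$ are simply connected, $n\geq 2$, and $H_q(B,A;\mathbb Z_{(l)})=0$ for $q<n$, then
$$\pi_n(B,A)\otimes\mathbb Z_{(l)}\cong H_n(B,A;\mathbb Z_{(l)}).$$
This is the ordinary relative Hurewicz theorem for $A_{(l)}\to B_{(l)}$.

**(F3)** *Localization and completion* [BK, I.5, I.8, V, VI]. Fibrewise $l$-localization and fibrewise $l$-completion are functorial, preserve $\pi_1$, and localize or complete the universal cover. For simply connected spaces, localization and completion preserve $H_*$. Completion turns $H_*$-isomorphisms into homotopy equivalences. It does not change a simply connected space whose homotopy groups are finitely generated $\mathbb Z_l$-modules.

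**(F4)** *Eilenberg–Mac Lane spaces.* If $A$ is a finitely generated $\mathbb Z_l$-module and $n\ge2$, then
$$\varinjlim_r H^q(K(A/l^r,n))\longrightarrow H^q(K(A,n))$$
is an isomorphism of finite groups. By the Künneth formula this reduces to $A=\mathbb Z_l$, where both sides are $H^q(K(\mathbb Z,n))$; see [AM, §6] and [BK, VI].

## 3. Killing one homology class at a time

Let $C$ be a nonnegatively graded complex of free $\Lambda$-modules, of arbitrary ranks, and put $\overline C=\mathbb F\otimes_\Lambda C$.

**Lemma 3.** *If $H_q(\overline C)=0$, then $H_q(C)=0$ and $H_{q+1}(C)\to H_{q+1}(\overline C)$ is onto.*

*Proof.* The functor $M\mapsto H_q(M\otimes_\Lambda C)$ is half exact and vanishes on $\mathbb F$. By (F1) it vanishes on $\Lambda$ and on $I$. Now use the long exact sequence of $0\to I\otimes_\Lambda C\to C\to\overline C\to0$. ∎

**Proposition 4.** *$C$ is perfect if and only if $b(\overline C)<\infty$.*

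*Proof.* Necessity is clear. For sufficiency, induct on $b(\overline C)$. If it is zero, then $C$ is acyclic by Lemma 3. Being free and bounded below, $C$ is contractible.

Otherwise let $n$ be least with $H_n(\overline C)\neq0$. By Lemma 3, some cycle $z\in C_n$ has nonzero class in $H_n(\overline C)$. Form $C'$ by adjoining to $C$ a free generator $e$ with $de=z$. Then $b(\overline{C'})=b(\overline C)-1$, so $C'$ is perfect. Up to shift and homotopy equivalence, $C$ is the cone of $C'\to C'/C=\Lambda e$. Hence $C$ is perfect. ∎

The same argument works with cells. For spaces with fundamental group $\pi$, call a map an *$\mathbb F$-equivalence* if it induces isomorphisms on $\pi_1$ and on $H_*$. We regard maps as inclusions by means of mapping cylinders.

**Proposition 5.** *Let $Z$ be a space with fundamental group $\pi$ whose higher homotopy groups are finitely generated $\mathbb Z_{(l)}$-modules. If $b(Z)<\infty$, there is an $\mathbb F$-equivalence $K\to Z$ with $K$ a finite complex.*

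*Proof.* Consider maps $K\to Z$ from finite complexes that induce an isomorphism on $\pi_1$. A finite presentation of $\pi$ gives one. Choose one for which the integer $b(Z,K)$ is least. We claim that $b(Z,K)=0$.

If not, let $n$ be least with $H_n(Z,K)\ne0$. Then $n\geq2$. Lemma 3, applied to $C_*(\widetilde Z,\widetilde K)$, gives $H_q(\widetilde Z,\widetilde K)=0$ for $q<n$. The $\mathbb Z_{(l)}$-modules $H_q(\widetilde Z,\widetilde K;\mathbb Z_{(l)})$ are finitely generated, by (F2) and the finiteness of $\widetilde K$. So they too vanish for $q<n$, by universal coefficients and Nakayama's lemma.

Both arrows in
$$\pi_n(Z,K)=\pi_n(\widetilde Z,\widetilde K)\longrightarrow H_n(\widetilde Z,\widetilde K)\longrightarrow H_n(Z,K)$$
are therefore onto. Indeed, the first is reduction modulo $l$ by (F2) and universal coefficients, and the second is onto by Lemma 3.

Choose $\alpha\in\pi_n(Z,K)$ with nonzero image in $H_n(Z,K)$. Use it to extend $K\to Z$ over a finite complex $K'=K\cup e^n$. The fundamental group is unchanged: if $n=2$, the attaching loop is trivial in $\pi_1Z=\pi_1K$. The homology $H_*(K',K)$ is one-dimensional and injects into $H_*(Z,K)$. The exact sequence of the triple gives
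$$b(Z,K')=b(Z,K)-1,$$
a contradiction. ∎

## 4. Passing to the homotopy limit

The definitions involve the space $Y_l$, so we need to know its cohomology.

**Lemma 6.** *Let $Y$ be as in Theorem 1. Suppose that all $H^q(Y)$ are finite, or that all $H^q(Y_l)$ are finite. Then $\pi_nY_l$ is a finitely generated $\mathbb Z_l$-module for $n\ge2$, and $H^*(Y)=H^*(\widehat Y)\to H^*(Y_l)$ is an isomorphism.*

*Proof.* Recall that a pro-system of finite groups is determined, up to pro-isomorphism, by its profinite limit. Let $P_n$ denote the $n$th Postnikov section, which does not change $H^q$ for $q\le n$. We show by induction that
$$H^*(P_n\widehat Y)\to H^*(P_nY_l)$$
is an isomorphism of groups that are finite in each degree. Finite generation is proved along the way. For $n=1$, both sides are $H^*(K(\pi,1))$.

Let $n\ge2$ and $A=\pi_nY_l$, an abelian pro-$l$ group. The direct limit of the Serre spectral sequences of $P_nY_i\to P_{n-1}Y_i$ maps to the Serre spectral sequence of $P_nY_l\to P_{n-1}Y_l$. (From $E_2$ on, all the maps involved depend only on pointed homotopy classes.) On $E_2$ the map is
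$$H^s(P_{n-1}\widehat Y;M^t)\longrightarrow H^s(P_{n-1}Y_l;N^t),\tag{1}$$
where $M^t=\varinjlim_i H^t(K(\pi_nY_i,n))$ and $N^t=H^t(K(A,n))$.

In both spectral sequences the rows $0<t<n$ vanish. So each gives an exact sequence
$$H^n(\text{total space})\to E_2^{0,n}\to H^{n+1}(\text{base}).$$
By hypothesis and induction, at least one of the groups of invariants $(M^n)^\pi$ and $(N^n)^\pi$ is finite. Since
$$M^n=\operatorname{Hom}_{\rm cts}(A,\mathbb F)\subset\operatorname{Hom}(A,\mathbb F)=N^n,$$
the group $(M^n)^\pi$ is finite in either case.

Any $\Lambda$-module $M$ with $M^\pi$ finite is itself finite. To see this, let $M[j]$ be the submodule killed by $I^j$. The map $m\mapsto((g-1)m)_{g\in\pi}$ sends $M[j+1]$ to $\prod_gM[j]$ with kernel $M^\pi$. So each $M[j]$ is finite, and $M=M[j]$ for large $j$ by (F1).

Thus $M^n$ and its Pontryagin dual $A/lA$ are finite. The pro-$l$ group $A$ is therefore finitely generated over $\mathbb Z_l$, and $\{\pi_nY_i\}\cong\{A/l^r\}$. By (F4), each $M^t\to N^t$ is an isomorphism of finite $\Lambda$-modules. The inductive hypothesis, (F1) and the five lemma now show that (1) is an isomorphism of finite groups. The same follows for the abutments. ∎

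## 5. Proofs of the theorems

**Proof of Theorem 1.**

(a) By Proposition 4, $Y$ is mod-$l$ finitely dominated if and only if $b(Y_l)<\infty$. By Lemma 6, this holds if and only if $b(Y)<\infty$.

(b) Suppose $Y_l\simeq K_l$ with $K$ finite. Then $\pi_1(K)^\wedge_l\cong\pi$, and $K$ is mod-$l$ finitely dominated by (a). This property depends only on the homotopy type of $K_l$.

(c) Consider a map between spaces with fundamental group $\pi$ that is an isomorphism on $\pi_1$. It is an $\mathbb F$-equivalence exactly when its lift to universal covers is an $H_*$-isomorphism. One direction is Lemma 3, and the other holds because an acyclic, bounded below, free complex is contractible. So by (F3), the maps to the fibrewise localization and completion are $\mathbb F$-equivalences, and $(-)^c$ turns $\mathbb F$-equivalences into homotopy equivalences.

Let $K$ be a finite complex with fundamental group $\pi$. By Lemma 6, $K\to K_l$ is an $\mathbb F$-equivalence, and by Lemma 6 and (F3), $K_l\simeq(K_l)^c$. Hence every $\mathbb F$-equivalence $K\to Z$ gives
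$$K_l\simeq K^c\simeq Z^c.\tag{2}$$

Suppose $Y_l\simeq K_l$ for such a $K$. Then $Y$ is mod-$l$ finitely dominated by (b). The fibrewise $l$-localization $Z$ of $K$ is an $l$-local lifting of $Y_l$, by (F2) and (2).

Conversely, let $Y$ be mod-$l$ finitely dominated and let $Z$ be an $l$-local lifting. Then $b(Z)=b(Z^c)=b(Y_l)<\infty$. Proposition 5 gives an $\mathbb F$-equivalence $K\to Z$ with $K$ finite, and (2) gives $K_l\simeq Y_l$. ∎

*Remark.* The equivalence is realized by a map. By Lemma 6, the composite $K\to Z\to Y_l\to\widehat Y$ induces isomorphisms on $\pi_1$ and $H^*$. So the theorem also holds if $l$-adic equivalence is defined using maps of pro-spaces.

**Proof of Theorem 2.** The étale homotopy type has the same pro-$l$ fundamental group and $\mathbb F$-cohomology as $X$ [AM, §§9–10].

(a) This is a case of Lemma 6.

(b) For a complex variety $V$ we have $V_l\simeq V(\mathbb C)_l$ [AM, Theorem 12.9], and $V(\mathbb C)$ has the homotopy type of a finite complex by triangulation. Conversely, every finite complex is homotopy equivalent to a finite simplicial complex $K$, say on the vertices $1,\dots,m$. Following [DS], consider the union of affine subspaces
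$$V=\Big\{z\in\mathbb C^m:\ \sum_j z_j=1,\ \ \{j:z_j\ne0\}\text{ is a simplex of }K\Big\}.$$
It deformation retracts onto $|K|$ along the segments from $z$ to $(|z_j|/\sum_i|z_i|)_j$. So (b) is Theorem 1(c).

(c) The groups $H^q_{\mathrm{et}}(X;\mathbb F)$ vanish for $q>2\dim X$ [Mi, VI.1.1]. They are finite if $X$ is proper [Mi, VI.2.8] or if $l\neq\operatorname{char}k$ [De, Th. finitude, 1.10]. These are the same finiteness theorems used in [DHZ, §4]. Now apply Theorem 1(a). ∎

## 6. Supplement: removing the condition on the fundamental group

This section is not needed for the results above.

**Proposition 7.** *Let $L$ be a finite complex with $\pi=\pi_1(L)^\wedge_l$ finite. Then $L$ is $l$-adically equivalent to a finite complex with fundamental group $\pi$. Hence the words "with fundamental group $\pi$" can be deleted from Theorems 1(c) and 2(b).*

*Proof.* We use Quillen's plus construction modulo $l$ (compare [BLO, Appendix A]). The kernel $N$ of the surjection $\pi_1L\to\pi$ has finite index, so it is finitely generated. Thus $\pi_1L/[N,N]N^l$ is a finite $l$-group. Since $\pi$ is the largest such quotient of $\pi_1L$, we get $N=[N,N]N^l$. The cover $L'$ of $L$ with fundamental group $N$ therefore has $H_1(L')=0$.

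Attach finitely many 2-cells to $L$ to kill $N$, and call the result $J$. Then $\pi_1J=\pi$, and $L'$ is the preimage of $L$ in $\widetilde J$. The maps
$$\pi_2J\to H_2(\widetilde J)\to H_2(\widetilde J,L')\to H_2(J,L)$$
are onto, by the Hurewicz theorem, the vanishing of $H_1(L')$, and Lemma 3 respectively. Attach 3-cells to $J$ along classes that map to a basis of $H_2(J,L)$. The result is a finite complex $K$ with $\pi_1K=\pi$ and $H_*(K,L)=0$.

By [AM, Theorem 4.3], a map induces an equivalence on $(-)_l$ if it is an isomorphism on pro-$l$ fundamental groups and on cohomology with coefficients in their finite $l$-primary modules. Such modules are iterated extensions of $\mathbb F$. Hence $L_l\simeq K_l$. ∎

**Corollary 8.** *Let $R\subset\mathbb C$ be a discrete valuation ring with separably closed residue field of characteristic $p>0$, and let $l\neq p$. Let $\mathcal X$ be smooth and proper over $R$, with connected special fibre $X$. If $\pi=\pi_1^{\mathrm{et}}(X)^\wedge_l$ is finite, then $X_l$ has an $l$-local lifting.*

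*Proof.* Specialization and comparison give $X_l\simeq\mathcal X(\mathbb C)_l$ [AM, 12.9, 12.12, 12.13]. Apply Proposition 7 and Theorem 1(c). ∎

This is [DHZ, Corollary 5.5(2)] without its hypothesis $\pi_1(\mathcal X(\mathbb C))=\pi$. Of the two conditions in Theorem 1(c), only the existence of an $l$-local lifting can fail for a smooth proper variety. It does fail for the variety of [HZ2].
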